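\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{center}
\Large\bf The sample-size cost of confirming an effective basket in trials that borrow information
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Running title: Confirming an effective basket
\end{center}

\begin{abstract}
Basket trial designs that borrow information often control the type 1 error probability only under the global null hypothesis. A significant result then shows that the drug works somewhere, but confirms efficacy in no particular basket. We determine how many more patients such a confirmation requires, for binary responses with null rates bounded away from 0 and 1. Any design for the global null hypothesis, Bayesian or frequentist, fixed or adaptive, can be converted into a design that selects one basket and tests it on new patients. The new design controls the familywise error rate strongly. As the significance level tends to zero, it confirms an effective basket with probability at least the original power minus $o(1)$, and the expected sample size of every basket grows by a factor of at most $e/(e-1)+o(1)\approx1.58$. A second conversion gives the same factor for the maximum total sample size. The bounds are uniform in the number of baskets, the effect sizes and the design. The power guarantee holds whenever no response rate is below its null value, and for all response rates if the design is monotone. We prove that $e/(e-1)$ is the best possible constant for both measures of sample size. At any fixed level, a factor that does not depend on the number of baskets still suffices.
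\end{abstract}

\noindent Key words: Basket trial; Conditional error function; Familywise error rate; Information borrowing; Sequential design

\section{Introduction}

A basket trial studies one drug in several cancer types that share a molecular target. The individual types, or baskets, usually contribute few patients, and much of the methodology concerns how to combine their evidence.

Bayesian hierarchical models are the most common tool (Thall {\it et al.} 2003; Berry {\it et al.} 2013). They can be calibrated under the global null hypothesis that no basket is effective, but their error probabilities may be inflated when only some baskets are effective (Freidlin and Korn 2013). Where a uniformly most powerful test exists, external information cannot increase power under strict error control (Kopp-Schneider, Calderazzo and Wiesenfarth 2020).

Frequentist designs face the same difficulty. London and Chang (2005) gave an exact pooled test, and LeBlanc, Rankin and Crowley (2009) and Chen {\it et al.} (2016) pooled the baskets that pass an interim analysis. Hattori and Morita (2023) combined the exact test with one-sample Mantel-Haenszel estimators and an information criterion for finding effective baskets. In their strategy the global test is confirmatory and the identification of baskets is exploratory, and adaptive selection of baskets is left for future research. He {\it et al.} (2022) studied by simulation how much efficiency one pooled design retains when errors must be controlled by indication.

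These papers leave a basic question. How much of the efficiency of a borrowing design is due to the weakness of its conclusion? One might expect the cost of a basket-specific conclusion to grow with the number $K$ of baskets, because evidence can no longer be pooled and because there are $K$ hypotheses to protect.

The same two problems are studied for multi-armed bandits. Kaufmann, Koolen and Garivier (2018), Imbens {\it et al.} (2026) and Sandoval, Waudby-Smith and Jordan (2026) tested a global null hypothesis under adaptive sampling. Degenne and Koolen (2019) considered finding one arm beyond a threshold. For {\it fixed} arms and a level tending to zero, the two problems have the same first-order sample size, but the remainders depend on the number of arms and their means. The finite-sample bounds for finding one arm match only up to powers of logarithms of these quantities (Katz-Samuels and Jamieson 2020; Li and Cheung 2026). For a population with two types of arms, Jamieson, Haas and Recht (2016) related the search to the detection of a mixture. We know of no earlier comparison that applies to an arbitrary design with a factor free of $K$ and of the effect sizes.

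In this paper we give such a comparison and find its sharp constant. Section 2 outlines the result, and Section 3 fixes notation. Section 4 states the main theorem and constructs the designs. Section 5 shows that the constant is optimal. Examples are given in Section 6 and limitations in Section 7. The proofs of the theorems are in the Appendix.

\section{Overview of the proposal}

We start from a design $D$ that tests the global null hypothesis at level $\alpha$, and we ask for a new design with three properties.

\noindent (I) The probability of declaring an ineffective basket effective is at most $\alpha$, whatever the response rates are.

\noindent (II) An effective basket is confirmed almost as often as $D$ rejects.

\noindent (III) The sample size is at most a fixed multiple of that of $D$.

Property (I) is obtained by selecting one basket and testing it on new patients. The problem is when to leave $D$, and for which basket.

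The following heuristic explains the constant. Put $\ell=\log(1/\alpha)$, and suppose that a patient from basket $k$ supplies $I_k$ units of information. The design $D$ must collect about $\ell$ units to reject, and confirming basket $k$ takes about $\ell/I_k$ patients. Let $x$ be the fraction of the $\ell$ units collected so far. Suppose that we switch to the current basket when $x$ reaches a random threshold with distribution function $F$ on $[0,1]$. Each patient of $D$ then costs $1-F(x)+F'(x)$ patients on average. For $F(x)=(e^x-1)/(e-1)$ this equals
\[
c_*=\frac{e}{e-1}
\]
for every $x$. This is the randomized solution of the ski-rental problem (Karlin {\it et al.} 1994).

The obstacle is that the $I_k$ are unknown. They may lie on arbitrarily many scales, and $D$ may take only one patient from each basket, so they cannot be estimated from its data. We overcome this in two steps. First, the conditional error function of $D$ reveals the size of the effect that $D$ is looking for at each patient. Second, we occasionally run a short pilot study tuned to that size. Successful pilots occur at a rate that tracks the progress of $D$, and all pilots together need a negligible fraction of the patients.

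\section{Setup, notation and the conditional error function}

Basket $k=1,\dots,K$ has an unknown response rate $\pi_k\in[0,1]$ and a known null rate $\pi_{k,0}$. We write $\pi$ and $\pi_0$ for the two vectors. The basket is {\it effective} if $\Delta_k=\pi_k-\pi_{k,0}>0$. Throughout, $p_*\le\pi_{k,0}\le1-p_*$ for a fixed $p_*\in(0,1/2]$.

A {\it design} enrolls patients one at a time and stops with probability one. Using a random seed and the responses so far, it either chooses the basket $k_t$ of patient $t$ or stops and reports a conclusion. Given the past, the response $X_t$ is Bernoulli with mean $\pi_{k_t}$. Fixed and multi-stage designs are included by ordering their patients. The numbers of patients in basket $k$ and in total are $N_k$ and $N$.

A {\it global design} has a finite maximum sample size $\bar N$ and reports whether it rejects. We denote rejection by $\cR$. The design has {\it level} $\alpha$ if $P_{\pi_0}(\cR)\le\alpha$. It has {\it robust level} $\alpha$ if this bound still holds when each patient's response probability, given the seed and the past, may be any number not exceeding the null rate of the patient's basket. We consider pairs $(D,\pi)$ that satisfy the following condition.

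\medskip
\noindent{\bf Condition A.} Either $D$ has level $\alpha$ and $\pi_k\ge\pi_{k,0}$ for all $k$, or $D$ has robust level $\alpha$ and $\pi$ is arbitrary.
\medskip

An {\it identifying design} reports a set of baskets, possibly empty. It has {\it strong control} at level $\alpha$ if, for every $\pi\in[0,1]^K$, the set contains an ineffective basket with probability at most $\alpha$. We denote by $\cS$ the event that the set contains an effective basket.

We use the conditional error function of a global design (Proschan and Hunsberger 1995; M\"uller and Sch\"afer 2004). Its use as a test martingale is developed by Koning and van Meer (2025). Set $H_N=1$ on $\cR$ and $H_N=0$ otherwise. Write $p_t=\pi_{k_t,0}$, and let $H_t(x)$ be the value of $H_t$ when $X_t=x$. Going backward through the possible histories, define
\begin{equation}
H_{t-1}=p_tH_t(1)+(1-p_t)H_t(0).\label{rec1}
\end{equation}
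If $D$ has robust level $\alpha$, use instead
\begin{equation}
H_{t-1}=\max\{H_t(0),\ p_tH_t(1)+(1-p_t)H_t(0)\}.\label{rec2}
\end{equation}
The latter recursion computes the largest conditional probability of rejection over the response probabilities allowed in the definition of robust level. In both cases $H_0$ is a function of the seed, and $EH_0\le\alpha$.

Call $D$ {\it monotone} if, for every seed, changing one entry in the array of potential responses from 0 to 1 never turns rejection into acceptance. Then $H_t(1)\ge H_t(0)$ in (\ref{rec1}), and the two recursions agree. A monotone design of level $\alpha$ therefore has robust level $\alpha$.

Finally, define
\[
w_t=\frac{\{H_t(1)-H_t(0)\}_+}{H_{t-1}},\qquad \xi_t=\frac{H_t}{H_{t-1}},
\]
with $w_t=0$ and $\xi_t=1$ if $H_{t-1}=0$. The weight $w_t$ is known before patient $t$ is enrolled. Either recursion gives
\begin{equation}
\xi_t=1+w_t(X_t-p_t)\ \text{ and }\ w_t\le1/p_t\qquad\text{if }w_t>0.\label{pos}
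\end{equation}
If $w_t=0$, then $H_t(1)\le H_t(0)$. Under Condition A this implies
\begin{equation}
E_\pi(\xi_t\mid\text{past})\le1\qquad\text{if }w_t=0.\label{neg}
\end{equation}

\section{Confirmatory designs built from a global test}

\subsection{Main result}

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is $\alpha_0>0$, depending only on $\varepsilon$ and $p_*$, with the following property. Let $\alpha\le\alpha_0$, let $K$ be arbitrary, and let $D$ be a global design of level $\alpha$. There are identifying designs $D^E$ and $D^M$ such that:
\begin{itemize}
\item[(a)] Each selects at most one basket and tests it at level $\alpha$ on new patients from that basket. In particular, each has strong control at level $\alpha$.
\item[(b)] For each of them, $P_\pi(\cS)\ge P_\pi(\cR)-\varepsilon$ whenever Condition A holds.
\item[(c)] The sample sizes $N_k^E$ of $D^E$ satisfy $E_\pi N_k^E\le(c_*+\varepsilon)E_\pi N_k$ for every $k$ and every $\pi$.
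\item[(d)] The design $D^M$ never enrolls more than $(c_*+\varepsilon)\bar N$ patients.
\end{itemize}
\end{theorem}

Neither design depends on $\pi$. The theorem can thus be applied to an optimal global design for any set of scenarios or any prior distribution. Part (c) also preserves any recruitment costs that differ between baskets. The restriction to small $\alpha$ is needed only for the value of the constant.

\begin{corollary}\label{anylevel}
For every $\varepsilon>0$ there is $C<\infty$, depending only on $\varepsilon$ and $p_*$, such that Theorem \ref{main} holds for all $\alpha\in(0,1)$ with $C$ in place of $c_*+\varepsilon$, and with $P_\pi(\cS)\ge P_\pi(\cR)-\alpha-\varepsilon$ in (b).
\end{corollary}

\subsection{Construction}

Fix a small $\eta\in(0,1/10]$, and put $\ell=\log(1/\alpha)$,
\[
a=\frac{\eta^3p_*^4}{16},\quad \Theta=\log\frac1{\eta p_*},\quad M=\Big\lceil\frac2{\eta^3}\Big\rceil,\quad
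\Lambda=\frac M\eta,\quad b_0=(1-3\eta)\ell,\quad \rho=\frac{1+\eta}{1-3\eta}.
\]
When $w_t>0$, define $\psi_t$, $\theta_t$ and $q_t$ by
\[
\psi_t(x)=1+(1-\eta)w_t(x-p_t),\qquad \log\psi_t(x)=\theta_t(x-q_t),\qquad x\in\{0,1\}.
\]
By (\ref{pos}), $\eta\le\psi_t(0)<1<\psi_t(1)\le1/p_*$, so $0<\theta_t\le\Theta$. The null mean of $\psi_t$ is one, so Jensen's inequality gives $q_t>p_t$. When $w_t=0$, set $\theta_t=0$. Let
\[
b_t=b_0+a\sum_{s\le t}\theta_s^2,\qquad\text{and, if }w_t>0,\qquad m_t=\Big\lceil\frac{\Lambda b_t}{a\,b_0\theta_t}\Big\rceil .
\]

A {\it pilot} with reference rate $r\in(0,1)$ and height $m\ge1$ enrolls patients from one basket and moves a counter that starts at 0. A response raises the counter by one with probability $1-r$. A non-response lowers it by one with probability $r$. The pilot fails at once unless its first patient raises the counter. Otherwise it succeeds when the counter reaches $m$, and fails if the counter first returns to 0. Short sequential tests of this kind are familiar from the search for a biased coin (Malloy, Tang and Nowak 2013; Chandrasekaran and Karp 2014).

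Both new designs follow $D$, with a reference rate $r_t$ specified below. Just before patient $t$ of $D$, if $w_t>0$ and $r_t<1$, they run with probability $M\theta_t/b_t$ a pilot in basket $k_t$, with reference rate $r_t$ and height $m_t$. Pilot patients are additional, and $D$ does not see their responses. We call a successful pilot a {\it signal}. If $D$ ends before a basket has been selected, no basket is reported.

\medskip
\noindent{\bf The design $D^E$.} Take $r_t=q_t+a\theta_t$. At the start, draw $J\in\{1,\dots,M\}$ independently with
\begin{equation}
P(J>j)=\frac{B-(1+1/M)^j}{B-1},\qquad B=(1+1/M)^M,\quad 0\le j\le M.\label{J}
\end{equation}
If the $J$th signal occurs at step $t$, abandon $D$ and select basket $k_t$. Enroll up to
\[
T_t=\Big\lceil\frac{\ell+\Theta}{\eta a\theta_t^2}\Big\rceil
\]
new patients from it. Stop and report the basket as soon as the product of $\psi_t$ over their responses reaches $1/\alpha$.

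\medskip
\noindent{\bf The design $D^M$.} Put $c_\eta=1/(1-e^{-1/\rho})$ and take
\[
n_t=\lceil c_\eta\bar N\rceil-t+1,\qquad r_t=q_t+a\theta_t+\frac{(1+\eta)\ell}{\theta_tn_t}.
\]
If the first signal occurs at step $t$, abandon $D$ and select basket $k_t$. Enroll $n_t$ new patients from it, and report it if the one-sided exact binomial test rejects at level $\alpha$. Stop without a report if the pilots would use more than $\eta\bar N$ patients in total. In the trivial case $\bar N<1/\eta$, enroll nobody.

\subsection{Interpretation when no further patients are available}

The weights $w_t$ also show what $D$ establishes on its own data. Put $W_k=\sum_{t\le N:\,k_t=k}w_t$.

\begin{proposition}\label{free}
Under Condition A, for every $\alpha$, we have $P_\pi(\cR,\ \sum_kW_k\Delta_k\le0)\le\alpha$.
\end{proposition}

Indeed, by (\ref{pos}), (\ref{neg}) and $1+x\le e^x$, the process $H_t\exp(-\sum_{s\le t}w_s\Delta_{k_s})$ is a nonnegative supermartingale. Its initial mean is at most $\alpha$, and it ends at a value of at least one on the stated event. This is the usual argument for predictable weights in sequential inference (see Howard {\it et al.} 2021), applied to $H_t$. A significant monotone test thus confirms that a weighted risk difference of Mantel-Haenszel type is positive, with weights chosen by the data. Theorem \ref{main} gives the cost of replacing this weighted average by a single basket.

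\section{Optimality of the constant}

The next theorem shows that $c_*$ cannot be reduced in either (c) or (d). It applies to all identifying designs, including those that reuse their data or borrow information.

\begin{theorem}\label{lower}
Let $c<c_*$. For each of the following statements there are $\varepsilon>0$ and a common null rate $p\in(0,1)$ such that the statement holds for all sufficiently small $\alpha$, with a suitable $K$.
\begin{itemize}
\item[(a)] There is a monotone global design of level $\alpha$ for which no identifying design with strong control at level $\alpha$ and total sample size $N'$ satisfies both $P_\pi(\cS)\ge P_\pi(\cR)-\varepsilon$ and $E_\pi N'\le cE_\pi N$ at every $\pi\ge\pi_0$.
\item[(b)] There is a global design of robust level $\alpha$ for which no identifying design with strong control at level $\alpha$ and at most $c\bar N$ patients satisfies $P_\pi(\cS)\ge P_\pi(\cR)-\varepsilon$ at every $\pi$.
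\end{itemize}
\end{theorem}

Part (a) concerns the total expected sample size, so the bound is sharp even for a weaker requirement than Theorem \ref{main}(c). The design in (a) combines the pooled test with the play-the-winner rule (Zelen 1969). It searches for an outstanding basket while it pools many slightly effective ones, so each patient serves both purposes. An identifying design has to choose between continuing the search and confirming a slightly effective basket.

\section{Examples}

\subsection{Pooled and Bayesian tests}

Suppose that all null rates equal $p$, that $n$ patients are allocated in advance, and that $D$ rejects when at least $y$ of them respond. This is the exact test of London and Chang (2005), used as the primary analysis by Hattori and Morita (2023). If $z$ of the first $t-1$ patients have responded and rejection is still possible, then
\[
w_t=\frac{P\{Bin(n-t,p)=y-z-1\}}{P\{Bin(n-t+1,p)\ge y-z\}}.
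\]
The design is monotone, so Theorem \ref{main} applies at every $\pi$. With a common effect, one could match this test by placing all $n$ patients in one basket. The theorem also covers heterogeneous effects, for which that choice may fail.

A design based on a hierarchical model need not be monotone. If it is calibrated under the global null hypothesis, Condition A still holds in every scenario with $\pi\ge\pi_0$. No property of the prior or of the interim rules has to be checked.

\subsection{Limited accrual in each basket}

The expectation in Theorem \ref{main}(c) cannot be replaced by a sure bound. Let all null rates be $1/2$, and put $\delta=K^{-1/3}$. Let each basket independently have rate $1/2$ or $(1+\delta)/2$, with equal probabilities. For fixed $\alpha$, the pooled test with one patient per basket has average power tending to one, because $\delta\sqrt K\to\infty$.

Now take any design with strong control and at most $K^{1/3}$ patients in each basket. The posterior odds that a given basket is effective never exceed $(1+\delta)^{1/\delta}\le e$. The first reported basket is therefore effective at most $e$ times as often as it is ineffective. The average of $P_\pi(\cS)$ is at most $(1+e)\alpha$.

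\section{Discussion}

For the purpose of showing that a drug works in at least one basket, weak error control saves at most a constant factor in sample size. This factor does not grow with the number of baskets, and its sharp value at small levels is $e/(e-1)$. Section 6.2 identifies an advantage of borrowing that can be much larger. A pooled analysis can spread its patients over many baskets when no single basket can supply enough of them.

The results have limitations. The new designs confirm one basket and do not classify all of them. Our sufficient condition in (\ref{small}) requires $\log(1/\alpha)$ to be of order $\eta^{-12}p_*^{-4}$. The constructions therefore establish what is possible, but they are not tuned for use at $\alpha=0.025$, and the best constant at such a level remains unknown. They also use the conditional error function, which may be expensive to compute. Finally, we have not proved the power guarantee when some basket is below its null rate and $D$ does not have robust level $\alpha$. We do not know whether validity for all fixed $\pi\le\pi_0$ is enough in that case.

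\appendix

\section*{Appendix A: Proofs of Theorem \ref{main} and Corollary \ref{anylevel}}

Take $\alpha$ so small that
\begin{equation}
\Theta\le\eta\ell,\quad M(\Lambda/a+\Theta)\le\eta^2b_0,\quad \alpha^{8a\eta}\le\eta,\quad 16a\eta^2\ell\ge1,\quad \alpha p_*^{-1/\eta}\le\eta.
\tag{A.1}\label{small}
\end{equation}
These conditions involve only $\eta$ and $p_*$. The second ensures that $M\theta_t/b_t\le1$. Unless stated otherwise, sums over $t$ run over the steps $t\le N$ with $w_t>0$. Put
\[
\mu_t=\theta_t(\pi_{k_t}-q_t),\qquad V=\sum_t\theta_t^2.
\]
Thus $\mu_t$ is the conditional mean of $\log\psi_t(X_t)$, and $b_N=b_0+aV$.

In both designs the selected basket and its test are fixed before the new patients are enrolled. If the basket is ineffective, the product of the $\psi_t$ values is a nonnegative supermartingale starting at one. It reaches $1/\alpha$ with probability at most $\alpha$, by Ville's inequality. The exact binomial test also has level $\alpha$. This proves (a).

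\subsection*{A-1: Rejection requires accumulated drift}

\begin{lemma}\label{drift}
Let $\mathcal E$ be the event $\sum_t\mu_t\ge(1-2\eta)\ell+3aV$. Under Condition A, $P_\pi(\cR\setminus\mathcal E)\le\eta$.
\end{lemma}

\begin{proof}
For $0<y\le1/p_*$, let $f(y)=\log\{\eta+(1-\eta)y\}-(1-\eta)\log y$. Then $f(1)=0$ and
\[
f'(y)=\frac{\eta(1-\eta)(y-1)}{y\{\eta+(1-\eta)y\}}.
\]
The denominator is at most $p_*^{-2}$, so $f(y)\ge\eta p_*^2(y-1)^2/4$. If $w_t>0$, then $\psi_t(X_t)=\eta+(1-\eta)\xi_t$, $\xi_t\le1/p_*$ and $|\xi_t-1|\ge p_*w_t$. Also $\theta_t\le\{\psi_t(1)-\psi_t(0)\}/\psi_t(0)\le w_t/\eta$. Hence
\begin{equation}
\log\psi_t(X_t)\ge(1-\eta)\log\xi_t+4a\theta_t^2.\tag{A.2}\label{conc}
\end{equation}

Put $\gamma=8a<1$ and $Q_0=(H_0/\alpha)^{\gamma(1-\eta)}$, and define
\[
Q_t=Q_{t-1}\times
\begin{cases}
\exp[\gamma\{\log\psi_t(X_t)-\mu_t-a\theta_t^2\}]&\text{if }w_t>0,\\
\xi_t^{\gamma(1-\eta)}&\text{if }w_t=0.
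\end{cases}
\]
A centered variable $Z$ whose range has length $\theta$ satisfies $Ee^{\gamma Z}\le e^{\gamma^2\theta^2/8}$ (Hoeffding 1963). The first factor therefore has conditional mean at most one. So has the second, by (\ref{neg}) and Jensen's inequality. Since $EQ_0\le1$, we have $E_\pi Q_N\le1$.

On $\cR$ all the $H_t$ are positive, and $H_0$ times the product of all the $\xi_t$ is one. By (\ref{conc}),
\[
\log Q_N\ge\gamma\Big\{(1-\eta)\ell+3aV-\sum_t\mu_t\Big\}.
\]
This exceeds $\gamma\eta\ell$ on $\cR\setminus\mathcal E$. Markov's inequality gives $P_\pi(\cR\setminus\mathcal E)\le\alpha^{8a\eta}\le\eta$.
\end{proof}

\subsection*{A-2: Properties of the pilots}

\begin{lemma}\label{pilot}
In a basket with response rate $x$, a pilot with reference rate $r$ and height $m$ uses at most $m$ patients on average. Its success probability $s$ satisfies
\[
(x-r)_+\le s\le(x-r)_++1/m.
\]
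\end{lemma}

\begin{proof}
The case $x=0$ is immediate. Otherwise put $u=x(1-r)>0$, $d=(1-x)r$ and $z=d/u$. Let $g_j$ be the expected number of patients enrolled while the counter is at $j$. These are finite, with $g_0=1$ and $g_m=0$. For $0\le j<m$, the number of moves from $j$ to $j+1$ minus the number of reverse moves is the indicator of success. Thus $ug_j-dg_{j+1}=s$, and
\[
g_j=\frac su\sum_{i=0}^{m-1-j}z^i\le g_0=1,\qquad s=\frac{u}{\sum_{i=0}^{m-1}z^i}.
\]
The expected number of patients is $\sum_jg_j\le m$. If $x\le r$, then $z\ge1$ and $s\le1/m$. If $x>r$, then $z<1$ and $s(1-z^m)=u-d=x-r$, with $0\le sz^m\le1/m$.
\end{proof}

Consider the {\it extended experiment} in which $D$ and the pilots are run to the end, without selection and without a limit on pilot patients. Each new design agrees with it up to the time of selection or stopping. In the extended experiment $D$ has its original distribution. Given the whole path of $D$, signals occur independently with probabilities $\nu_t=M\theta_ts_t/b_t$, where $s_t$ is the success probability of the pilot, and $s_t=0$ if $r_t\ge1$. We need three consequences of Lemma \ref{pilot}.

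First, the expected number of pilot patients at step $t$ is at most
\begin{equation}
\frac{M\theta_t}{b_t}\,m_t\le\frac{M(\Lambda/a+\Theta)}{b_0}\le\eta^2.\tag{A.3}\label{cost}
\end{equation}
Second,
\begin{equation}
\sum_t\nu_t\ge\frac M{b_N}\sum_t\theta_t(\pi_{k_t}-r_t).\tag{A.4}\label{rate}
\end{equation}
Third, call a signal {\it false} if $\pi_{k_t}<r_t$. At such a step $s_t\le1/m_t$. Given the path of $D$, the expected number of false signals is therefore at most
\begin{equation}
\sum_t\frac{M\theta_t}{b_tm_t}\le\frac{Mb_0}{\Lambda}\sum_t\frac{b_t-b_{t-1}}{b_t^2}
\le\frac{Mb_0}{\Lambda}\sum_t\Big(\frac1{b_{t-1}}-\frac1{b_t}\Big)\le\frac M\Lambda=\eta.\tag{A.5}\label{false}
\end{equation}
A signal that is not false comes from an effective basket, because $r_t>q_t>p_t$.

\subsection*{A-3: The design $D^E$}

Suppose first that $\pi_{k_t}\ge r_t$, so that $\mu_t\ge a\theta_t^2$. Without truncation, the confirmatory test stops when a random walk with drift $\mu_t$ and increments at most $\Theta$ reaches $\ell$. By Wald's identity its expected length is at most $(\ell+\Theta)/\mu_t\le\eta T_t$. The truncated test therefore reports the basket with probability at least $1-\eta$.

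{\it Power.} On $\mathcal E$, inequality (\ref{rate}) gives
\[
\nu:=\sum_t\nu_t\ge\frac{M\{(1-2\eta)\ell+2aV\}}{(1-3\eta)\ell+aV}\ge(1+\eta)M.
\]
By Chebyshev's inequality, the conditional probability of fewer than $M$ signals is at most $\nu/(\nu-M)^2\le2/(\eta^2M)\le\eta$. If there are at least $M$ signals and none is false, then the $J$th signal exists and satisfies $\pi_{k_t}\ge r_t$. Lemma \ref{drift}, (\ref{false}) and the preceding paragraph yield $P_\pi(\cS)\ge P_\pi(\cR)-4\eta$.

{\it Sample size.} Let $\kappa_t$ be the expected length of a confirmatory test started at step $t$. We claim that, for every $\pi$,
\begin{equation}
\nu_t\kappa_t\le M(\ell+\Theta)/b_0\le M\rho.\tag{A.6}\label{balance}
\end{equation}
Note that $1/m_t\le a\theta_t/\Lambda\le\eta a\theta_t/2$. If $\pi_{k_t}\ge r_t$, then $s_t\le\pi_{k_t}-r_t+a\theta_t=\mu_t/\theta_t$ and $\kappa_t\le(\ell+\Theta)/\mu_t$. If $\pi_{k_t}<r_t$, then $s_t\le\eta a\theta_t/2$ and $\kappa_t\le T_t\le2(\ell+\Theta)/(\eta a\theta_t^2)$. In both cases $\theta_ts_t\kappa_t\le\ell+\Theta$, which proves the claim.

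Now take any step $t\le N$, and condition on the extended experiment before that step. Suppose that it has produced $j$ signals. The variable $J$ is independent of this history. The design reaches step $t$ only if $J>j$, and it starts a confirmatory test there only if $J=j+1$ and a signal occurs. If $j\ge M$, no patients are used. Otherwise (\ref{cost}), (\ref{balance}) and (\ref{J}) bound the expected number of patients at this step by
\[
(1+\eta^2)P(J>j)+M\rho P(J=j+1)\le\rho\{P(J>j)+MP(J=j+1)\}=\frac{\rho B}{B-1}.
\]
All these patients belong to basket $k_t$. Summing over the steps with $k_t=k$ gives
\[
E_\pi N_k^E\le\frac{\rho B}{B-1}E_\pi N_k.
\]
As $\eta\to0$, we have $\rho\to1$ and $B\to e$. For small enough $\eta$, this proves (b) and (c) for $D^E$.

\subsection*{A-4: The design $D^M$}

If $\bar N<1/\eta$, the likelihood ratio of $\pi$ to $\pi_0$ is at most $p_*^{-1/\eta}$. Then $P_\pi(\cR)\le\eta$ by (\ref{small}), and there is nothing to prove. Otherwise $D^M$ uses at most $\lceil c_\eta\bar N\rceil+\eta\bar N\le(c_\eta+2\eta)\bar N$ patients. Since $c_\eta\to c_*$ as $\eta\to0$, part (d) follows.

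For the power, observe that
\[
\sum_{t=1}^{\bar N}\frac1{n_t}\le\int_0^{\bar N}\frac{dx}{c_\eta\bar N-x}=\log\frac{c_\eta}{c_\eta-1}=\frac{1-3\eta}{1+\eta}.
\]
On $\mathcal E$ we thus have
\[
\sum_t\theta_t(\pi_{k_t}-r_t)\ge\sum_t\mu_t-aV-(1-3\eta)\ell\ge\eta\ell+2aV\ge\eta b_N.
\]
By (\ref{rate}), the conditional probability of no signal is at most $e^{-\eta M}\le\eta$. By (\ref{cost}) and Markov's inequality, the pilots need more than $\eta\bar N$ patients with probability at most $\eta$.

Suppose that the first signal occurs at step $t$ and is not false. The sum of $\log\psi_t$ over the $n_t$ new responses has mean $n_t\mu_t\ge n_ta\theta_t^2+(1+\eta)\ell$ and variance at most $n_t\theta_t^2/4$. It falls below $\ell$ with probability at most
\[
\frac{n_t\theta_t^2/4}{(n_ta\theta_t^2+\eta\ell)^2}\le\frac1{16a\eta\ell}\le\eta.
\]
The event that the sum is at least $\ell$ is an upper tail of the number of responders. Its null probability is at most $\alpha$ by Markov's inequality, so the exact binomial test rejects on this event. Together with Lemma \ref{drift} and (\ref{false}), this gives $P_\pi(\cS)\ge P_\pi(\cR)-5\eta$. The proof of Theorem \ref{main} is complete. \qed

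\subsection*{A-5: Arbitrary levels}

Take $\alpha_0\le\varepsilon/2$ from Theorem \ref{main}, applied with $\varepsilon/2$. Only $\alpha>\alpha_0$ needs attention. Run $D$ independently $n=\lceil8\varepsilon^{-2}\log(1/\alpha_0)\rceil$ times, and reject if at least $n(\alpha+\varepsilon/4)$ runs reject. Under the null hypothesis the number of rejections is stochastically at most $Bin(n,\alpha)$. If $D$ has robust level $\alpha$, the same bound holds under all the response probabilities allowed in that definition. By Hoeffding's inequality, the repeated design has level $\alpha_0$, and robust level $\alpha_0$ in the second case. Its power is at least $1-\alpha_0$ whenever $P_\pi(\cR)\ge\alpha+\varepsilon/2$.

Apply Theorem \ref{main} to the repeated design. We obtain $P_\pi(\cS)\ge1-\varepsilon$ whenever Condition A holds and $P_\pi(\cR)\ge\alpha+\varepsilon/2$. For smaller $P_\pi(\cR)$ the asserted bound is trivial. We may take $C=n(c_*+\varepsilon/2)$. \qed

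\section*{Appendix B: Proof of Theorem \ref{lower}}

All null rates now equal a fixed $p$, and $\eta\in(0,1/4)$ is fixed. Limits are taken along an arbitrary sequence $\alpha\to0$, on which $K$, $\pi$ and the designs may depend. Let $I(x)$ be the Kullback-Leibler divergence of Bernoulli$(x)$ from Bernoulli$(p)$. As $x\downarrow p$, the log-likelihood ratio of one response has, under $x$, mean $I(x)$ and variance $\{2+o(1)\}I(x)$.

\subsection*{B-1: A confirmed basket must supply its own evidence}

\begin{lemma}\label{own}
Let $D'$ have strong control at level $\alpha$ and sample sizes $N'_k$. Suppose that $\max_k\Delta_k\to0$ and $\sum_kI(\pi_k)E_\pi N'_k=O(\ell)$, where the sum is over effective baskets. Then the probability that $D'$ reports an effective basket $k$ with $I(\pi_k)N'_k<(1-\eta)\ell$ tends to zero.
\end{lemma}

\begin{proof}
Let $A$ be this event, and let $\hat k$ be the first such basket. For each effective $k$, let $G_k$ be the log-likelihood ratio of $\pi_k$ to $p$ from all responses in that basket, and put $G=\sum_kG_k$. The differences $G_k-I(\pi_k)N'_k$ are terminal values of orthogonal martingales, whose second moments sum to $O(\ell)$. Hence
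\[
\max_k|G_k-I(\pi_k)N'_k|=O_p(\sqrt\ell),\qquad G=O_p(\ell).
\]

Reset each effective basket to the rate $p$, independently with probability $f=\ell^{-1/2}$. If $A$ occurs and $\hat k$ has been reset, $D'$ makes a false report. Strong control, a change of measure and the inequality $1-f+fe^{-x}\ge e^{-fx}$ give
\[
\alpha\ge E_\pi\Big[1_A\,fe^{-G_{\hat k}}\prod_{k\ne\hat k}(1-f+fe^{-G_k})\Big]
\ge fE_\pi\big[1_A\,e^{-(1-f)G_{\hat k}-fG}\big].
\]
On $A$, outside an event of probability $o(1)$, we have $(1-f)G_{\hat k}+fG\le(1-\eta/2)\ell$. Thus $P_\pi(A)\le\sqrt\ell\,\alpha^{\eta/2}+o(1)\to0$.
\end{proof}

\subsection*{B-2: Expected sample size}

Put
\[
n=\frac{\ell}{I(p+\alpha)},\qquad K=\lceil(1+\eta)n\rceil,\qquad h=\Big\lceil\frac{\log(2K/\alpha)}{\log(1/p)}\Big\rceil=o(n).
\]
The design $D$ visits the baskets in order and stays in each until its first non-response. It stops and rejects if a basket gives $h$ responses in a row. If this never happens, it rejects when the likelihood ratio of $p+\alpha$ to $p$, computed from the first patient of each basket, is at least $2/\alpha$. The design is monotone, and its level is at most $Kp^h+\alpha/2\le\alpha$.

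Let $\pi^{(\infty)}$ have all rates equal to $p+\alpha$. For $1\le j\le K$, let $\pi^{(j)}$ differ from it only by $\pi_j=1$. Under $\pi^{(\infty)}$ the log-likelihood ratio has mean at least $(1+\eta)\ell$ and variance $O(\ell)$, so the power of $D$ tends to one.

Put $\sigma(i)=(1-1/K)^i$. Give $j\le K$ the prior probability $\sigma(j-1)/K$, and give $j=\infty$ the remaining probability $\sigma(K)$. Under $\pi^{(j)}$ we have $EN\le\min(j,K)/(1-p-\alpha)+h$. The prior mean of $\min(j,K)$ is $K\{1-\sigma(K)\}$. The prior average of $EN$ is therefore at most
\begin{equation}
\{1+o(1)\}\,\frac{(1+\eta)(1-e^{-1})}{1-p}\,n.\tag{B.1}\label{Dcost}
\end{equation}

Suppose that $D'$ meets the requirements in (a). Then $EN'=O(n)$ under $\pi^{(\infty)}$, so Lemma \ref{own} applies. With probability at least $1-\varepsilon-o(1)$ under $\pi^{(\infty)}$, the design $D'$ takes at least $(1-\eta)n$ patients from one basket. On this event $N'-Z\ge(1-\eta)n-1$, where $Z$ is the number of distinct baskets that $D'$ visits.

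Up to the enrollment of the first patient from basket $j$, the design $D'$ has the same distribution under $\pi^{(j)}$ as under $\pi^{(\infty)}$. After any $i$ baskets have been visited, the unvisited indices, including $\infty$, have prior probability at least $\sigma(i)$. Count first visits and repeat visits separately. The prior average of $EN'$ is then at least
\begin{align*}
E_{\pi^{(\infty)}}\Big[\sum_{i=0}^{Z-1}\sigma(i)+(N'-Z)\sigma(Z)\Big]
&=E_{\pi^{(\infty)}}\big[K\{1-\sigma(Z)\}+(N'-Z)\sigma(Z)\big]\\
&\ge E_{\pi^{(\infty)}}\min(K,N'-Z)\\
&\ge\{1-\varepsilon-o(1)\}(1-\eta)n.
\end{align*}
Comparison with (\ref{Dcost}) gives $c\ge c_*(1-\varepsilon)(1-p)(1-\eta)/(1+\eta)$. This is false when $\varepsilon$, $p$ and $\eta$ are small enough, which proves (a).

\subsection*{B-3: Maximum sample size}

We construct scenarios in which better baskets can be located only after a long search among weaker ones.

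{\it The scenarios.} Fix a large integer $d$, and put $L=\lceil1/\alpha\rceil$. Fix an integer $g\ge4/\eta$ so large that, for all large $L$, a sum of $g$ independent uniform variables on $\{1,\dots,L\}$ lies within $(1\pm\eta/4)gL/2$ with probability at least $1-\eta/d$. Put $N_0=dgL/2$.

Arrange the baskets at the nodes of a tree with depths $1,\dots,d$, the root having depth 1. Every node holds $g$ groups of $L$ baskets. Every node of depth less than $d$ has children indexed by $\{1,\dots,L\}^g$. In each group of the root, mark one basket uniformly and independently. The vector of marked positions selects a child. Repeat this at the child, and continue to depth $d$. This defines a random path.

Marked baskets have response rate 0. The other baskets at the $i$th node of the path have the rate $x_i>p$ given by
\[
I(x_i)=\frac{(1+\eta)\ell}{(c_*-i/d)N_0}.
\]
All baskets off the path have rate $p$. Note that $x_i\to p$.

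{\it The global design.} Starting at the root, $D$ goes through each group in order. It stays in a basket until its first response, or until $h=\lceil2\log L/\log\{1/(1-p)\}\rceil$ non-responses have occurred. In the latter case it regards the basket as marked and moves to the next group. After $g$ groups it moves to the indicated child. It stops without rejecting if it exhausts a group, or if it would exceed $\bar N=\lceil(1+\eta)N_0/p\rceil$ patients. After finishing depth $d$, it rejects if the product of the likelihood ratios for the first patients of the visited baskets is at least $1/\alpha$, using $x_i$ against $p$ at depth $i$. This product is a supermartingale whenever the conditional response probabilities are at most $p$. Hence $D$ has robust level $\alpha$.

The probability of mistaking an unmarked basket on the path for a marked one is at most $dgL\cdot L^{-2}\to0$. With probability at least $1-\eta$, the marked positions at each node of the path sum to a value within $(1\pm\eta/4)gL/2$. Condition on such positions. An unmarked basket takes at most $1/p$ patients on average, so the limit $\bar N$ is reached with probability $o(1)$ by the law of large numbers. The log-likelihood ratio along the path has variance $O(\ell)$ and mean at least
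\[
\{1-\eta/4-o(1)\}\,(1+\eta)\ell\cdot\frac1d\sum_{i=1}^d\frac1{c_*-i/d}\ge(1+\eta/2)\ell.
\]
Here we used $\int_0^1(c_*-x)^{-1}dx=1$. The average power of $D$ is therefore at least $1-\eta-o(1)$.

{\it The search cannot be shortened.} Suppose that $D'$ meets the requirements in (b), so that $N'=O(L)$. Fix $j<d$. We claim that, except with probability $\eta/d+o(1)$, the design $D'$ does not enter the subtree rooted at path node $j+1$ before it has sampled at least $(1-\eta)gL/2$ baskets of path node $j$.

Condition on the path up to node $j$, and replace all rates in that subtree by $p$. This does not affect the trial before its first entry into the subtree. Add to the history the information whether each sampled basket of node $j$ is marked. Given this history, the undiscovered marks are independent and uniform on the unsampled baskets of their groups. In particular, we may generate the experiment from independent uniform ranks $U_1,\dots,U_g$ on $\{1,\dots,L\}$, by letting the $U_i$th basket sampled in group $i$ be the marked one.

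Call a group {\it open} if its mark is undiscovered and at least $\eta L/8$ of its baskets are unsampled. While two groups are open, the next patient belongs to the subtree with conditional probability at most $\{8/(\eta L)\}^2$. The sum of these probabilities over $O(L)$ patients is $o(1)$. When at most one group is open, the number of sampled baskets of node $j$ is at least
\[
\sum_{i=1}^gU_i-\frac{\eta gL}8-L.
\]
This is at least $(1-\eta)gL/2$ when $\sum_iU_i\ge(1-\eta/4)gL/2$, because $g\ge4/\eta$. The claim follows.

{\it Conclusion.} Lemma \ref{own} applies uniformly over the scenarios, since $N'\max_iI(x_i)=O(\ell)$. Take $\varepsilon<1/4$. With average probability at least $1-2\eta-\varepsilon-o(1)>0$, the design $D'$ reports a basket at some path node $i$, takes at least $(1-\eta)\ell/I(x_i)$ patients from it, and takes at least $(1-\eta)gL/2$ patients from each earlier path node. On this event
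\[
N'\ge(1-\eta)N_0\Big\{\frac{i-1}d+\frac{c_*-i/d}{1+\eta}\Big\}\ge\frac{1-\eta}{1+\eta}\Big(c_*-\frac1d\Big)N_0.
\]
Since $N'\le c\bar N$, we obtain $c\ge p(1-\eta)(c_*-1/d)/(1+\eta)^2$. This is false when $\eta$ is small, $d$ is large and $p$ is close to one. This proves (b). \qed

\section*{References}
\begin{description}\small\setlength{\itemsep}{0pt}
\item Berry, S. M., Broglio, K. R., Groshen, S. and Berry, D. A. (2013). Bayesian hierarchical modeling of patient subpopulations: efficient designs of phase II oncology clinical trials. {\it Clinical Trials} 10, 720--734.
\item Chandrasekaran, K. and Karp, R. (2014). Finding a most biased coin with fewest flips. {\it Conference on Learning Theory}.
\item Chen, C., Li, X., Yuan, S., Antonijevic, Z., Kalamegham, R. and Beckman, R. A. (2016). Statistical design and considerations of a phase 3 basket trial for simultaneous investigation of multiple tumor types in one study. {\it Statistics in Biopharmaceutical Research} 8, 248--257.
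\item Degenne, R. and Koolen, W. M. (2019). Pure exploration with multiple correct answers. {\it Advances in Neural Information Processing Systems} 32.
\item Freidlin, B. and Korn, E. L. (2013). Borrowing information across subgroups in phase II trials: is it useful? {\it Clinical Cancer Research} 19, 1326--1334.
\item Hattori, S. and Morita, S. (2023). Frequentist analysis of basket trials with one-sample Mantel-Haenszel procedures. arXiv preprint, February 2023.
\item He, L. {\it et al.} (2022). Efficiency of a randomized confirmatory basket trial design constrained to control the family wise error rate by indication. {\it Statistical Methods in Medical Research} 31.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. {\it Journal of the American Statistical Association} 58, 13--30.
\item Howard, S. R., Ramdas, A., McAuliffe, J. and Sekhon, J. (2021). Time-uniform, nonparametric, nonasymptotic confidence sequences. {\it Annals of Statistics} 49, 1055--1080.
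\item Imbens, G., Masoero, L., Rakhlin, A., Richardson, T. S. and Vijaykumar, S. (2026). Demonstration experiments. arXiv:2603.06941.
\item Jamieson, K., Haas, D. and Recht, B. (2016). On the detection of mixture distributions with applications to the most biased coin problem. arXiv:1603.08037.
\item Karlin, A. R., Manasse, M. S., McGeoch, L. A. and Owicki, S. (1994). Competitive randomized algorithms for nonuniform problems. {\it Algorithmica} 11, 542--571.
\item Katz-Samuels, J. and Jamieson, K. (2020). The true sample complexity of identifying good arms. {\it Artificial Intelligence and Statistics}. arXiv:1906.06594.
\item Kaufmann, E., Koolen, W. M. and Garivier, A. (2018). Sequential test for the lowest mean: from Thompson to Murphy sampling. {\it Advances in Neural Information Processing Systems} 31.
\item Koning, N. W. and van Meer, S. (2025). Anytime validity is free: inducing sequential tests. arXiv:2501.03982.
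\item Kopp-Schneider, A., Calderazzo, S. and Wiesenfarth, M. (2020). Power gains by using external information in clinical trials are typically not possible when requiring strict type I error control. {\it Biometrical Journal} 62, 361--374.
\item LeBlanc, M., Rankin, C. and Crowley, J. (2009). Multiple histology phase II trials. {\it Clinical Cancer Research} 15, 4256--4262.
\item Li, Z. and Cheung, W. C. (2026). Closing the gap on the sample complexity of 1-identification. arXiv:2601.15620.
\item London, W. B. and Chang, M. N. (2005). One- and two-stage designs for stratified phase II clinical trials. {\it Statistics in Medicine} 24, 2597--2611.
\item Malloy, M. L., Tang, G. and Nowak, R. D. (2013). The sample complexity of search over multiple populations. {\it IEEE Transactions on Information Theory} 59. arXiv:1209.1380.
\item M\"uller, H.-H. and Sch\"afer, H. (2004). A general statistical principle for changing a design any time during the course of a trial. {\it Statistics in Medicine} 23, 2497--2508.
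\item Proschan, M. A. and Hunsberger, S. A. (1995). Designed extension of studies based on conditional power. {\it Biometrics} 51, 1315--1324.
\item Sandoval, R. J., Waudby-Smith, I. and Jordan, M. I. (2026). Multi-armed sequential hypothesis testing by betting. arXiv:2603.17925.
\item Thall, P. F. {\it et al.} (2003). Hierarchical Bayesian approaches to phase II trials in diseases with multiple subtypes. {\it Statistics in Medicine} 22, 763--780.
\item Zelen, M. (1969). Play the winner rule and the controlled clinical trial. {\it Journal of the American Statistical Association} 64, 131--146.
\end{description}

\end{document}
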